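# Winding Orbits in Finite Centralizing Hopf Algebra Extensions: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Hopf algebra $H$ be a finite centralizing extension of a right coideal subalgebra $A$, and let $X$ be the group of characters of $H$ that agree with the counit on $A$. For noetherian $H$, Letzter proved that every fiber of $\operatorname{spec}H\to\operatorname{spec}A$ is an $X$-orbit as soon as the fiber over the augmentation ideal is one. We give a short proof directly from the definitions. It uses neither Goldie's theorem nor noetherian bimodules, and it shows that no chain condition is needed.

## 1. Introduction

The fibers of a surjective homomorphism of algebraic groups are the cosets of its kernel. For an inclusion $A\subseteq H$ of noncommutative Hopf algebras, prime ideals take the place of points, and a candidate for the kernel is the group $X$ of characters of $H$ that agree with the counit on $A$. This group acts on $H$ by winding automorphisms, and each of its orbits in $\operatorname{spec}H$ consists of ideals with a common contraction to $A$. Letzter [3] determined when, for finite centralizing extensions, these orbits fill out the fibers. His criterion is satisfied by quantum function algebras at roots of unity (see (3.2)), a case also obtained by Montgomery and Schneider [6] through Hopf Galois theory.

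The main theorem of [3], stated in its introduction and in [3, 2.9], concerns a noetherian Hopf algebra $H$ that is a finite centralizing extension of a right coideal subalgebra $A$. It asserts the equivalence of four conditions: (i) the irreducible $H$-modules on which $A$ acts by the counit are one dimensional; (ii) the primitive ideals over the augmentation ideal of $A$ form one $X$-orbit; (iii) the fibers in $\operatorname{prim}H$ are the $X$-orbits; (iv) the fibers in $\operatorname{spec}H$ are the $X$-orbits. We prove this in (2.4), over any field and without the noetherian hypothesis. (The variant [3, 2.7], as worded in the arXiv version, omits the coideal hypothesis. We show in (3.1) that this hypothesis cannot be dropped.)

The original proof connects two primes $P,P'$ over a prime $Q$ by a *bond*, that is, a nonzero bimodule finitely generated and torsionfree on both sides. It draws on four results of noetherian ring theory: descent of the noetherian property from $H$ to $A$, the existence of bonds between $H/P$ and $A/Q$, composition of bonds, and Goldie's theorem. Our observation is that a single nonzero $A$-linear map $H/P'\to H/P$ is enough, and that one can be written down by taking a coefficient of a centralizing generator (2.2). Such a map yields an inclusion $P'\subseteq\sigma_\chi(P)$ for a winding automorphism $\sigma_\chi$ (2.3). Symmetry and the finiteness of $X$ then give equality.

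Both steps have antecedents. Obtaining the winding automorphism from an eigenvector of an adjoint action is Letzter's idea [3, 2.2, 2.4]. The argument closest to (2.3) is that of Mi, Wu, and Yakimov [5, Theorem 3.1], who recover [1, Proposition III.4.11] by choosing an irreducible submodule of $W\otimes V^*$. They treat finite dimensional irreducible modules $V,W$, with $H$ finitely generated over an algebraically closed field and $A$ a central Hopf subalgebra. Lemma (2.2) is what allows this kind of argument to reach all prime ideals and noncentral $A$. It is a stripped-down form of the familiar principle that a finite centralizing extension of a prime ring is free up to multiplication by a nonzero ideal (cf. Robson and Small [7] and [4, Chapter 10]). No result from these sources is assumed in Section 2.

## 2. Fibers and Winding Orbits

The theorem is (2.4), and the work is done in (2.2) and (2.3).

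**2.1 Preliminaries.** Throughout, $k$ is an arbitrary field and modules are left modules.

(i) Let $H$ be a Hopf algebra over $k$, with counit $\varepsilon$, antipode $S$, and comultiplication $\Delta(h)=\sum h_1\otimes h_2$. Let $A$ be a subalgebra such that
$$\Delta(A)\subseteq A\otimes H\qquad\text{and}\qquad H=Ax_1+\cdots+Ax_n,$$
where each $x_i$ commutes with every element of $A$. Put $A^+=A\cap\ker\varepsilon$.

(ii) The characters of $H$ (the algebra homomorphisms $H\to k$) form a group under convolution, with identity $\varepsilon$. Each character $\chi$ gives an algebra endomorphism
$$\sigma_\chi(h)=\sum\chi(h_1)h_2$$
of $H$. Since $\sigma_\psi\sigma_\chi=\sigma_{\chi*\psi}$ and $\sigma_\varepsilon=\mathrm{id}$, these maps are automorphisms, called *winding* automorphisms.

Let $X$ be the set of characters that agree with $\varepsilon$ on $A$. For $\chi\in X$ and $a\in A$, the coideal condition gives $\sigma_\chi(a)=\sum\varepsilon(a_1)a_2=a$. As $\chi*\psi=\psi\circ\sigma_\chi$, it follows that $X$ is closed under convolution. Distinct characters are linearly independent, and those in $X$ vanish on $A^+H$, which has codimension at most $n$. Thus $X$ is finite, and hence a group.

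(iii) If $P$ is a prime ideal of $H$, then $u(P)=P\cap A$ is a prime ideal of $A$, because $aHb=\sum_i aAbx_i$ for $a,b\in A$. By (ii), the map $u$ is constant on $X$-orbits.

**2.2** The first step does not involve the Hopf structure.

**Lemma.** *Let $Q$ be a prime ideal of $A$, and let $I$ be an ideal of $H$ with $I\cap A\subseteq Q$. Then there is a nonzero $A$-linear map $H/I\to A/Q$.*

*Proof.* Consider the $A$-$A$-bimodules $L_j=I+Ax_1+\cdots+Ax_j$, so that $L_0=I$ and $L_n=H$. Let $j$ be least such that $Hc\subseteq L_j$ for some $c\in A\setminus Q$, and fix such a $c$. Since $c\notin I$, we have $j\geq1$.

Suppose that $a\in A$ and $ax_j\in L_{j-1}$. Then
$$HcAa\;\subseteq\;L_ja\;\subseteq\;L_{j-1}+Aax_j\;\subseteq\;L_{j-1}.$$
The minimality of $j$ gives $cAa\subseteq Q$, and so $a\in Q$. We therefore have a well-defined $A$-linear map
$$\lambda\colon L_j\to A/Q,\qquad y+ax_j\mapsto a+Q\qquad(y\in L_{j-1},\ a\in A).$$
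The map $h\mapsto\lambda(hc)$ is $A$-linear on $H$, vanishes on $I$, and sends $x_j$ to $c+Q\neq0$. $\square$

**2.3** The second step turns an $A$-linear map into one that is $H$-linear up to a winding automorphism.

**Proposition.** *Assume that each irreducible $H$-module on which $A$ acts by $\varepsilon$ is one dimensional. Let $P$ be a prime ideal of $H$, and let $I$ be an ideal of $H$ with $I\cap A\subseteq P$. Then $I\subseteq\sigma_\chi(P)$ for some $\chi\in X$.*

*Proof.* Since $A/(P\cap A)$ embeds in $H/P$, (2.2) provides a nonzero $A$-linear map $f\colon H/I\to H/P$. Give $\operatorname{Hom}_k(H/I,H/P)$ its usual $H$-module structure,
$$(h\cdot\phi)(m)=\sum h_1\,\phi\big(S(h_2)m\big).$$
For $a\in A$ the elements $a_1$ can be taken in $A$, so
$$(a\cdot f)(m)=\sum f\big(a_1S(a_2)m\big)=\varepsilon(a)f(m).$$
Because the $x_i$ commute with $A$, the nonzero module $H\cdot f$ is spanned over $k$ by $x_1\cdot f,\ldots,x_n\cdot f$, and $A$ acts on it by $\varepsilon$. Being finite dimensional, it has an irreducible submodule, which is one dimensional by hypothesis. So there are $g\neq0$ and $\chi\in X$ with $h\cdot g=\chi(h)g$ for all $h\in H$.

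For $h\in H$ and $m\in H/I$ we now have
$$h\,g(m)=\sum h_1\,g\big(S(h_2)h_3m\big)=\sum(h_1\cdot g)(h_2m)=g\big(\sigma_\chi(h)m\big).$$
The right side vanishes when $\sigma_\chi(h)\in I$. Thus the ideal $\sigma_\chi^{-1}(I)$ annihilates the nonzero image of $g$ in the prime ring $H/P$. Hence $\sigma_\chi^{-1}(I)\subseteq P$. $\square$

**2.4 Theorem.** *Let $H$ be a Hopf algebra, not necessarily noetherian, that is a finite centralizing extension of a right coideal subalgebra $A$. With $X$ and $u$ as in (2.1), the following are equivalent.*

(i) *Each irreducible $H$-module on which $A$ acts by $\varepsilon$ is one dimensional.*

(ii) *The primitive ideals $P$ of $H$ with $P\cap A=A^+$ form one $X$-orbit.*

(iii) *The fibers of $u$ in $\operatorname{prim}H$ are exactly the $X$-orbits.*

(iv) *The fibers of $u$ in $\operatorname{spec}H$ are exactly the $X$-orbits.*

*Proof.* (i) $\Rightarrow$ (iv) Each orbit lies in a fiber, by (2.1iii). Conversely, let $P,P'$ be prime ideals with $P\cap A=P'\cap A$. Two applications of (2.3) give $\chi,\psi\in X$ with $P'\subseteq\sigma_\chi(P)$ and $P\subseteq\sigma_\psi(P')$. Since $X$ is finite, $\tau=\sigma_\psi\sigma_\chi$ has some finite order $r$, and
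$$P\subseteq\sigma_\psi(P')\subseteq\tau(P)\subseteq\cdots\subseteq\tau^r(P)=P.$$
Therefore $P=\sigma_\psi(P')$.

(iv) $\Rightarrow$ (iii) Primitive ideals are prime, and automorphisms preserve primitivity.

(iii) $\Rightarrow$ (ii) The set in (ii) is the fiber containing $\ker\varepsilon$.

(ii) $\Rightarrow$ (i) The annihilator of a module as in (i) is a primitive ideal contracting to $A^+$. It lies in the orbit of $\ker\varepsilon$ and so has codimension one. The module is therefore one dimensional. $\square$

**2.5 Remark.** The statement in [3] also describes $u\colon\operatorname{spec}H\to\operatorname{spec}A$ and $u\colon\operatorname{prim}H\to\operatorname{prim}A$ as surjections. This is classical background, quoted there from [4, Chapter 10], and it was not used above. For completeness, we derive it from (2.2). Given $Q\in\operatorname{spec}A$, take $I=0$ to obtain a nonzero $A$-linear map $f\colon H\to A/Q$.

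(i) The ideal $QH=HQ$ lies in $\ker f$. Hence $QH\cap A$ annihilates the nonzero image of $f$ in the prime ring $A/Q$, and so $QH\cap A=Q$. By Zorn's lemma, some ideal of $H$ is maximal among those contracting to $Q$. It is prime because $Q$ is.

(ii) An irreducible $H$-module $V$ is finitely generated over $A$, so it has an irreducible $A$-module quotient $W$. Then $(\operatorname{ann}_AW)V$ is a proper $H$-submodule of $V$, hence zero. Thus $\operatorname{ann}_AV=\operatorname{ann}_AW$, and $u$ preserves primitivity.

(iii) Suppose that $Q=\operatorname{ann}_AW$ with $W$ irreducible. For a suitable $w\in W$, the map $h\mapsto f(h)w$ is a nonzero element of $\operatorname{Hom}_A(H,W)$. This space is an $H$-module via $(h\phi)(y)=\phi(yh)$, and evaluation at the $x_i$ embeds it $A$-linearly in $W^n$. It therefore has an irreducible $H$-submodule, and the annihilator of that submodule contracts to $Q$.

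## 3. Commutative and Quantum Examples

We close by examining the coideal hypothesis and recalling the application for which the theorem was devised.

**3.1** The arXiv version of [3, 2.7] is stated for a subalgebra $A$ that need not be a coideal. It asserts that (2.4i) holds if and only if any two prime (or primitive) ideals with the same contraction are related by some $\sigma_\chi$ with $\chi\in X$. When $A$ is a right coideal, this is (2.4). Without that hypothesis it is false.

Take $\operatorname{char}k\neq2$, let $H=k[t]$ with $\Delta(t)=t\otimes1+1\otimes t$, and let $A=k[t^2]$. Then $H=A+At$ and $H/HA^+=k[t]/(t^2)$. So (2.4i) holds and $X=\{\varepsilon\}$. However, the distinct maximal ideals $(t-1)$ and $(t+1)$ both contract to $(t^2-1)A$.

The coideal condition enters tacitly in the proof of [3, 2.4i], where an element of a bimodule that commutes with $A$ is taken to be invariant under the adjoint action of $A$. The main theorem [3, 2.9] includes this condition, so it and its applications are unaffected.

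**3.2** Let $G$ be a connected, simply connected, semisimple complex group. Let $\epsilon$ be a primitive $\ell$th root of unity, where $\ell$ is odd and, if $G$ has a factor of type $G_2$, not divisible by $3$. By work of De Concini and Lyubashenko [2, 6.4, 7.2, 10.7], the quantum function algebra $F_\epsilon$ is a finite module over a central Hopf subalgebra $F_0\cong\mathcal O(G)$, and the irreducible $F_\epsilon$-modules on which $F_0$ acts by the counit are one dimensional. Thus (2.4) recovers the conclusion of [3, 3.2i]: two prime ideals of $F_\epsilon$ have the same contraction to $F_0$ exactly when they lie in the same $X$-orbit.

## References

[1] K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, Basel, 2002.

[2] C. De Concini and V. Lyubashenko, *Quantum function algebra at roots of 1*, Adv. Math. **108** (1994), 205–262.

[3] E. S. Letzter, *Noetherian centralizing Hopf algebra extensions and finite morphisms of quantum groups*, Bull. London Math. Soc. **31** (1999). Numbering follows arXiv:math/9905056.

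[4] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Wiley, Chichester, 1987.

[5] Z. Mi, Q. Wu, and M. Yakimov, *The lowest discriminant ideal of a Cayley–Hamilton Hopf algebra*, arXiv:2307.15477.

[6] S. Montgomery and H.-J. Schneider, *Prime ideals in Hopf Galois extensions*, Israel J. Math. **112** (1999), 187–235.

[7] J. C. Robson and L. W. Small, *Liberal extensions*, Proc. London Math. Soc. (3) **42** (1981), 87–103.
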